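\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
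\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Vector bundles of rank $n$ and $n-1$ on proper $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper $n$-dimensional scheme over any field has vector bundles of rank $n$ with trivial determinant and arbitrarily large top Chern number, as soon as it contains a locally closed hypersurface on which some complete divisor has ample normal sheaf. This assumption is strictly weaker than that of Perling and Schr\"oer. For odd $n$ and infinite ground fields it also yields infinitely many bundles of rank $n-1$. In particular, every proper toric threefold over such a field has nontrivial bundles of rank two, which is optimal. For complex threefolds that are log terminal, or have a log terminal modification with one-dimensional exceptional locus, both conclusions hold without any assumption on divisors.
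\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $Y$ be a proper scheme of dimension $n\geq 2$ over a field $k$. If $Y$ is not projective, its Picard group may vanish \cite{Eik,Sch}, and it is then unclear how to write down a nontrivial vector bundle. On surfaces, Schr\"oer and Vezzosi \cite{SV} found bundles of rank two with arbitrarily large $c_2$. Perling and Schr\"oer (\cite{PS}, Theorem 4.6) found bundles of rank $n$ with arbitrarily large $c_n$, for infinite $k$, under the following hypothesis:

\begin{itemize}
\item[(PS)] There is a proper birational morphism $X\to Y$ and an effective Cartier divisor $D\subset X$ of dimension $n-1$ that is projective and meets the exceptional locus in a finite set.
\end{itemize}

Here $X\to Y$ is understood to be an open immersion off the exceptional locus. They verified (PS) for proper toric threefolds, which answered a question of Payne \cite{Pay}. They also asked for $n$-folds with $n\geq 3$ on which all bundles of rank at most $n-1$ are trivial, and they pointed out that projective divisors were not known to exist even on smooth proper threefolds.

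We weaken the hypothesis of their theorem and strengthen its conclusion. A \emph{positive flag} in $Y$ is a pair of subschemes $Z\subset D$ with the following properties: $D$ is an effective Cartier divisor in some open subscheme of $Y$; the scheme $Z$ is proper of dimension $n-2$ and is an effective Cartier divisor in $D$; and $\O_D(Z)|Z$ is ample. Nothing is assumed about the normal sheaf of $D$, or about $Y$ away from $Z$.

\begin{thmA}
Let $Y$ be a proper scheme of dimension $n\geq 2$ over a field $k$, containing a positive flag.
\begin{enumerate}
\item[(i)] There are locally free sheaves of rank $n$ on $Y$ with trivial determinant and arbitrarily large Chern number $c_n$.
\item[(ii)] If $n$ is odd and $k$ is infinite, there are infinitely many isomorphism classes of locally free sheaves of rank $n-1$ on $Y$ with trivial determinant.
\end{enumerate}
\end{thmA}

Condition (PS) gives a positive flag. So does any projective subscheme of dimension $n-1$ that is a Cartier divisor outside a finite set, and no modification is needed at those points. We exhibit a toric fivefold that has a positive flag although (PS) fails for every choice of $X$ and $D$.

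By (ii), the examples requested in \cite{PS} never satisfy (PS) in odd dimension. In particular, \emph{every proper toric threefold over an infinite field has nontrivial vector bundles of rank two}. This rank is optimal, by Eikelberg's examples with trivial Picard group \cite{Eik}.

In dimension three we can dispense with the divisor. We call a normal complex variety \emph{log terminal} if it locally carries a boundary making it a klt pair. Smooth varieties and toric varieties are examples.

\begin{thmB}
Let $Y$ be a proper three-dimensional scheme over $\CC$. Suppose that some open subscheme of $Y$ is isomorphic to $V\sm B$, where $V$ is a proper log terminal threefold and $B\subset V$ is closed of dimension at most one. Then conclusions {\rm (i)} and {\rm (ii)} of Theorem A hold for $Y$.
\end{thmB}

Thus the existence of rank $n$ bundles with large $c_n$, conjectured tentatively in \cite{PS}, holds for all proper log terminal threefolds. In (PS) one can always arrange that the exceptional locus has dimension at most one (\cite{PS}, Remark 3.5). Theorem B says that if such an $X$ is a log terminal threefold, the divisor is superfluous, whatever the singularities of $Y$. We make no claim for arbitrary proper schemes. Assertion (ii) fails for $n=2$ by \cite{Sch}, and we have not decided it for even $n\geq 4$.

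Instead of the elementary transformations of \cite{PS}, we use Serre's construction \cite{Ser,Arr} on the thickenings of $Z$ in $D$. The obstruction groups stabilize, by an argument familiar from the Zariski--Fujita Theorem \cite{Fuj}. The bundles of rank $n-1$ are locally modelled on null correlation bundles \cite{OSS}, and for $n=3$ the construction is Ferrand's doubling \cite{Fer}. Theorem B uses the minimal model program and a passage through characteristic $p$. The use of Frobenius to produce free curves of higher genus in a smooth locus follows Jovinelly, Lehmann and Riedl \cite{JLR}, who treat projective Fano varieties by Mori's method; see also \cite{Xu}. In our setting, characteristic $p$ also serves to move a curve off the singular points.

Section \ref{codim two} contains the two constructions of bundles, and Section \ref{flags} the proof of Theorem A. Toric varieties are treated in Section \ref{toric}. Section \ref{free} gives a criterion for the existence of very free curves, which enters the proof of Theorem B in Section \ref{threefolds}.

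\section{Subschemes of codimension two}\label{codim two}

Let $Y$ be a proper scheme of dimension $n\geq 2$. The Chern number $c_n(\sE)$ is the degree of $c_n(\sE)\cap[Y]$. Throughout this section, $Z\subset Y$ is a closed subscheme of dimension $n-2$ whose ideal $\sI$ is generated at each point of $Z$ by a regular sequence $x,y$. Write $\sN$ for its normal sheaf and $\sD=\det(\sN)$. The Koszul resolution gives $\uExt^1(\sI,\O_Y)=\sD$ and
\begin{equation}\label{duality}
\Ext^{i+2}(\sF,\O_Y)=H^i(Z,\sF^\vee\otimes\sD)
\end{equation}
for locally free $\O_Z$-modules $\sF$. Put $\sK=R\underline{\Hom}(\sI,\O_Y)[1]$. Dualizing $\sI\to\O_Y\to\O_Z$, we get a distinguished triangle
\begin{equation}\label{triangle}
\O_Y[1]\lra\sK\stackrel{p}{\lra}\sD\stackrel{\tau}{\lra}\O_Y[2],
\end{equation}
where $\tau$ generates $\uExt^2(\sD,\O_Y)\simeq\O_Z$. A class $\xi\in\Ext^1(\sI,\O_Y)$ corresponds to a morphism $\xi^t:\O_Y\to\sK$. We call $p\circ\xi^t\in H^0(Z,\sD)$ its \emph{symbol}. A section $u$ of $\sD$ is a symbol if and only if $\tau\circ u\in H^2(Y,\O_Y)$ vanishes.

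Classes $\xi_1,\ldots,\xi_r$ with symbols $u_1,\ldots,u_r$ define an extension
\begin{equation}\label{extension}
0\lra\O_Y^{\oplus r}\lra\sG\lra\sI\lra 0,
\end{equation}
and hence sections $e_1,\ldots,e_r$ of $\sG$. At a point $z\in Z$ with local ring $R=\O_{Y,z}$, we trivialize $\sD$ and lift the $u_i$ to $R$. Pushing out the Koszul resolution of $\sI$ gives
\begin{equation}\label{stalk}
\sG_z\simeq R^{r+2}/Rv,\qquad v=(u_1,\ldots,u_r,x,y),
\end{equation}
where the $e_i$ are the first $r$ basis vectors.

We shall use Serre's criterion \cite{Ser}: if $\sF$ has stalks of projective dimension at most one, an extension of $\sF$ by $\O_Y^{\oplus r}$ is locally free provided that its $r$ classes generate $\uExt^1(\sF,\O_Y)$. The bundles below are iterated extensions of structure sheaves over $Y\sm Z$. Their determinants are therefore trivial, because $\O_Y$ has depth at least two along $Z$.

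\begin{proposition}\label{rank n}
Suppose that $r=n-1$, that $\sD$ is ample, and that $u_1,\ldots,u_{n-1}$ generate $\sD$. Then $\sG$ is locally free of rank $n$ with trivial determinant, and $c_n(\sG)=(\sD^{n-2}\cdot Z)$.
\end{proposition}

\begin{proof}
Only the Chern number needs an argument. For a bundle $\sE$ of rank $d$ on a proper scheme of dimension $d$, Riemann--Roch gives $c_d(\sE)=\sum(-1)^i\chi(\Lambda^i\sE^\vee)$; see \cite{Ful}, Example 3.2.5 and Corollary 18.3.1. If a section has finitely many zeros, this is the sum of the local Euler characteristics of its Koszul complex.

By (\ref{stalk}), the section $e_{n-1}$ vanishes exactly at the points of $Z$ where $u_1=\ldots=u_{n-2}=0$. These form a finite set, since $u_{n-1}$ trivializes the ample sheaf $\sD$ there. At such a point the coordinates of $e_{n-1}$ are $u_1,\ldots,u_{n-2},x,y$, up to a unit. Its Koszul complex is thus quasi-isomorphic to that of $u_1,\ldots,u_{n-2}$ on $Z$. Hence $c_n(\sG)=c_{n-2}(\sD^{\oplus (n-2)})$.
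\end{proof}

Now let $r=2l\geq 0$ be even. Call a homomorphism $\lambda:\sG\to\sD$ \emph{skew} if
$$
\tau\circ\lambda=0,\qquad \lambda(e_{2j-1})=u_{2j},\qquad\lambda(e_{2j})=-u_{2j-1}\qquad(1\leq j\leq l).
$$
The $u_i$ may now have common zeros.

\begin{proposition}\label{even rank}
Suppose there is a surjective skew homomorphism $\lambda$. Then there is a locally free sheaf $\sE$ of rank $2l+2$ with trivial determinant, having a section that vanishes on the scheme $Z$ and has no zeros outside $Z$.
\end{proposition}

\begin{proof}
Let $\sF=\ker(\lambda)$. Since $\tau\circ\lambda=0$, the class $\tau\in\Ext^2(\sD,\O_Y)$ is the coboundary of some $\epsilon\in\Ext^1(\sF,\O_Y)$. Let $0\to\O_Y\to\sE\to\sF\to0$ be the corresponding extension. Outside $Z$ it is an iterated extension of $2l+2$ structure sheaves.

At $z\in Z$, use (\ref{stalk}) to lift $\lambda$ to a linear form
$$
\ell=(u_2,-u_1,\ldots,u_{2l},-u_{2l-1},a,b)
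$$
on $R^{2l+2}$. It is unimodular, and $\ell(v)=ax+by$. Therefore
$$
K=\{(w,s,t)\in R^{2l+2}\oplus R^2\mid \ell(w)=sx+ty\}
$$
is a free direct summand of rank $2l+3$. The map $(w,s,t)\mapsto w$ induces a surjection $K\to\sF_z$, whose kernel has the basis $(v,a,b)$, $(0,-y,x)$. The first vector is unimodular, because up to sign its entries include those of $\ell$. Dividing by it, we obtain a resolution
$$
0\lra R\lra R^{2l+2}\lra\sF_z\lra 0.
$$
So $\Ext^1(\sF_z,R)$ is cyclic. Since $\epsilon$ maps to a generator of the nonzero module $\Ext^2(\sD_z,R)$, it generates this cyclic module, and $\sE$ is locally free. The zero scheme of the section $\O_Y\to\sE$ has structure sheaf $\uExt^1(\sF,\O_Y)$, which is supported on $Z$ and surjects onto $\O_Z$.
\end{proof}

The next observation bounds the number of conditions needed for a skew homomorphism to exist.

\begin{lemma}\label{bracket}
There is a bilinear pairing $[\ ,\ ]$ on $\Ext^1(\sI,\O_Y)$, with values in a vector space of dimension at most
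$$
\dim\Ext^2(\sI,\O_Y)+h^1(Z,\sN\otimes\sD),
$$
such that a skew homomorphism exists whenever $[\xi_{2j-1},\xi_{2j}]=0$ for all $j$.
\end{lemma}

\begin{proof}
Set $[\xi,\eta]=\eta^t[1]\circ\xi-\xi^t[1]\circ\eta\in\Hom(\sI,\sK[1])$. If $u,u'$ are the symbols of $\xi,\eta$, the induced section of $\uExt^1(\sI,\sD)=\sD\otimes\sD$ is $u\otimes u'-u'\otimes u=0$. So the image of $[\xi,\eta]$ in $\Ext^1(\sI,\sD)$ lies in the subspace $H^1(Z,\sN\otimes\sD)$. By (\ref{triangle}), the kernel of $\Hom(\sI,\sK[1])\to\Ext^1(\sI,\sD)$ is a quotient of $\Ext^2(\sI,\O_Y)$. This gives the bound.

Define $\O_Y^{\oplus 2l}\to\sK$ by $e_{2j-1}\mapsto\xi_{2j}^t$ and $e_{2j}\mapsto-\xi_{2j-1}^t$. The obstruction to extending it over $\sG$ is $\sum_j[\xi_{2j-1},\xi_{2j}]$. If this vanishes, compose an extension with $p$. The result is skew, since $\tau\circ p=0$.
\end{proof}

\section{Positive flags}\label{flags}

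Fix a positive flag $Z\subset D$ in $Y$. Put $\sL=\O_D(Z)|Z$ and $\sM=\O(D)|Z$, and write tensor products of these sheaves multiplicatively. The divisor $Z_m=mZ\subset D$ is proper, hence closed in $Y$. Its ideal $\sI_m\subset\O_Y$ is locally $(x,y^m)$, where $x$ defines $D$ and $\sI_1=(x,y)$. We apply Section \ref{codim two} to $Z_m$, with the notation $\sN_m,\sD_m,\tau_m$.

The normal sheaf sequence of $Z_m\subset D$, tensored with $\sD_m=\O_{Z_m}(D+mZ)$, reads
\begin{equation}\label{normal}
0\lra\sA_m\lra\sN_m\otimes\sD_m\lra\sB_m\lra 0,
\end{equation}
where $\sA_m=\O_{Z_m}(D+2mZ)$ and $\sB_m=\O_{Z_m}(2D+mZ)$. Let
$$
\Lambda_m\subset H^0(\sN_m\otimes\sD_m)=\Hom(\sI_m,\sD_m)
$$
be the space of all $\sigma$ with $\tau_m\circ\sigma=0$.

\begin{proposition}\label{stabilize}
There is a constant $c$ such that the following holds for all $m\gg0$.
\begin{enumerate}
\item[(a)] Every section of $\sD_m|Z=\sM\sL^m$ is the restriction of a symbol.
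\item[(b)] We have $\dim\Ext^2(\sI_m,\O_Y)+h^1(\sN_m\otimes\sD_m)\leq c$.
\item[(c)] The sheaf $\sA_m$ is globally generated, and $H^0(\sA_m)\subset\Lambda_m$.
\item[(d)] The image of $\Lambda_m$ in $H^0(\sB_m|Z)=H^0(\sM^2\sL^m)$ has codimension at most $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sI_{m-1}/\sI_m=\sL^{1-m}$, so (\ref{duality}) gives an exact sequence
\begin{multline*}
\Ext^1(\sI_m,\O_Y)\to H^0(\sM\sL^m)\to\Ext^2(\sI_{m-1},\O_Y)\\
\to\Ext^2(\sI_m,\O_Y)\to H^1(\sM\sL^m).
\end{multline*}
The last term vanishes for $m\gg0$. The maps between the finite-dimensional spaces $\Ext^2(\sI_m,\O_Y)$ are therefore eventually surjective, hence eventually bijective. Then the first map is surjective. It is induced by the sheaf homomorphism $\sD_m\to\uExt^2(\sL^{1-m},\O_Y)$, which is surjective because $\uExt^2(\sI_{m-1},\O_Y)=0$, and thus identifies its target with $\sD_m|Z$. This proves (a).

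The same reasoning applies to $0\to\sB_{m-1}\to\sB_m\to\sM^2\sL^m\to0$. It shows that $h^1(\sB_m)$ is eventually constant and that $H^0(\sB_m)\to H^0(\sM^2\sL^m)$ is eventually surjective. The sheaf $\sA_m$ has a filtration with quotients $\sM\sL^j$, $m<j\leq 2m$. For $m\gg0$ these are globally generated with vanishing $H^1$, so the same is true of $\sA_m$. Now (b) follows from (\ref{normal}). Moreover $H^0(\sN_m\otimes\sD_m)$ surjects onto $H^0(\sM^2\sL^m)$, and $\Lambda_m$ has codimension at most $\dim\Ext^2(\sI_m,\O_Y)$. This gives (d).

Finally, sections of $\sA_m$ are the homomorphisms $\sigma:\sI_m\to\sD_m$ that vanish on $\sI_{2m}$. For these, $\tau_m\circ\sigma$ lies in the kernel of $\Ext^2(\sI_m,\O_Y)\to\Ext^2(\sI_{2m},\O_Y)$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Put $T_0=Z$. Given a closed subset $T_{i-1}\subset Z$, pick a closed point on each irreducible component. By Serre vanishing, there are $d_i\geq 1$ and sections $s_i$ of $\sM\sL^{d_i}$ and $t_i$ of $\sL^{d_i}$ that are nonzero at these points. Let $T_i\subset T_{i-1}$ be the zero set of $s_it_i$. Then $T_{n-1}$ is empty. So for every common multiple $m$ of the $d_i$, the sections
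$$
s_it_i^{m/d_i-1},\qquad 1\leq i\leq n-1,
$$
generate $\sM\sL^m$. For large $m$ they lift to symbols, by Proposition \ref{stabilize}(a), and these generate the ample sheaf $\sD_m$. Proposition \ref{rank n} gives a bundle of rank $n$ with trivial determinant and
$$
c_n=m\cdot\bigl((\sM\sL^m)^{n-2}\cdot Z\bigr).
$$
This is a polynomial in $m$ of degree $n-1$ with positive leading coefficient.

(ii) Write $n-3=2l$. Take $m$ so large that Proposition \ref{stabilize} applies and that both $\sM\sL^m$ and $\sM^2\sL^m$ are products of $c+1$ very ample sheaves. Any $c+1$ closed points then impose at least $c+1$ conditions on sections of either sheaf. Hence a space of sections of codimension at most $c$ has finite base locus.

Choose $\xi_1,\ldots,\xi_{2l}\in\Ext^1(\sI_m,\O_Y)$ successively, with $\xi_{2j-1}$ general and $\xi_{2j}$ general in the kernel of $[\xi_{2j-1},\ \cdot\ ]$. By Lemma \ref{bracket} and by (a) and (b), at each step the restricted symbol is a general member of a linear system on $Z$ with finite base locus. Since $k$ is infinite, the common zero set $C\subset Z$ of the symbols has dimension at most $n-2-2l=1$. We give $C$ the reduced structure.

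Form the extension (\ref{extension}), and let $\lambda_0:\sG\to\sD_m$ be a skew homomorphism. For $\sigma\in\Lambda_m$, viewed on $\sG$ through $\sG\to\sI_m$, the sum $\lambda_0+\sigma$ is again skew. It is surjective outside $C$, because its image contains the symbols. On $C$ the map $\lambda_0$ kills the $e_i$, so it is given by a section $\sigma_0$ of $(\sN_m\otimes\sD_m)|C$. We need $\sigma_0+\sigma$ to have no zeros on $C$.

By (d), we can choose $\sigma$ such that the image of $\sigma_0+\sigma$ in $\sB_m|C$ has only finitely many zeros. By (c), we may then add a general section of $\sA_m$. This leaves the image in $\sB_m$ unchanged and makes the sum nonzero at those finitely many points. Proposition \ref{even rank} now gives a bundle $\sE_m$ of rank $n-1$ with trivial determinant, and a section that vanishes on $Z_m$ and has no zeros outside $Z$.

Fix an integral curve in $Y$ that meets $Z$ and has its generic point in $D\sm Z$, and let $\Gamma$ be its normalization. On $\Gamma$, our section is nonzero and has a zero of order at least $m$. Thus $h^0(\Gamma,\sE_m)\geq m+\chi(\O_\Gamma)$, and the $\sE_m$ fall into infinitely many isomorphism classes.
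\end{proof}

\begin{corollary}\label{finite set}
The scheme $Y$ contains a positive flag, so that Theorem A applies, if it satisfies {\rm (PS)}, or if it contains a projective closed subscheme of dimension $n-1$ that is a Cartier divisor outside finitely many closed points.
\end{corollary}

\begin{proof}
In both cases there is a projective scheme $\bar D$ of dimension $n-1$ and a finite closed subset $F$ such that $D=\bar D\sm F$ is an effective Cartier divisor in an open subscheme of $Y$. Let $Z$ be the zero scheme of a section of an ample sheaf on $\bar D$ that is nonzero at $F$ and at the associated points.
\end{proof}

\section{Toric varieties}\label{toric}

Let $Y$ be a proper toric variety of dimension $n\geq2$, and let $D_\rho$ be the prime divisor attached to a ray $\rho$ of its fan.

\begin{theorem}\label{toric criterion}
If $D_\rho$ is projective, and $\QQ$-Cartier away from the torus fixed points, then $Y$ contains a positive flag.
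\end{theorem}

\begin{proof}
Some multiple $cD_\rho$ is Cartier outside the fixed points. The union of the affine charts of the cones containing $\rho$ has an affine projection onto $D_\rho$, so the scheme $cD_\rho$ is finite over $D_\rho$ and hence projective (compare \cite{PS}, Proposition 5.10). Apply Corollary \ref{finite set}.
\end{proof}

In contrast to the Egyptian position required in \cite{PS}, Theorem 5.12, the Cartier condition here involves only the non-maximal cones.

\begin{corollary}
Every proper toric threefold has bundles of rank three with trivial determinant and arbitrarily large $c_3$. If $k$ is infinite, it has infinitely many isomorphism classes of bundles of rank two with trivial determinant.
\end{corollary}

\begin{proof}
Two-dimensional cones are simplicial, and proper toric surfaces are projective.
\end{proof}

We now show that our hypothesis is strictly weaker than (PS).

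\begin{proposition}
There is a proper toric fivefold $Y$ with $\Pic(Y)=0$ that contains a positive flag and does not satisfy {\rm (PS)}.
\end{proposition}

\begin{proof}
Choose pairwise linearly independent $p_1,\ldots,p_4\in\QQ^2$, and put $w_i=(1,p_i)$ and $w_{i+4}=(1,-p_i)$. Consider the normal fan of the five-dimensional polytope
$$
\Bigl\{x\in\RR_{\geq0}^8\ \Big|\ \sum x_jw_j=(1,0,0)\Bigr\}.
$$
Its rays are spanned by vectors $v_1,\ldots,v_8$ whose linear relations are precisely $\sum\varphi(w_j)v_j=0$, for linear forms $\varphi$ on $\QQ^3$. A point of the polytope with support $J$ has normal cone $\langle v_j\mid j\notin J\rangle$. This cone is simplicial unless the $w_j$, $j\in J$, fail to span $\QQ^3$, that is, unless $J=\{i,i+4\}$. So there are four non-simplicial cones. Each is maximal, and its six generators satisfy one relation, with three positive and three negative coefficients.

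Replace $w_8$ by a nearby rational vector outside the plane spanned by $w_4,w_8$. This moves the $v_j$ slightly. All non-maximal cones are simplicial, so the same index sets still define a complete fan. Let $Y$ be its toric variety. Inside the rational class group $\QQ^3$, the subspace $\Pic(Y)_\QQ$ is the intersection of the four planes spanned by $w_i,w_{i+4}$, which is now zero. Since $\Pic(Y)$ is torsion free, it vanishes. The relations among $v_1,\ldots,v_7$ modulo $v_8$ have not changed, so the divisor attached to $v_8$ is still projective. Theorem \ref{toric criterion} gives a positive flag.

Suppose $f:X\to Y$ and $D$ satisfy (PS). We may assume that $X$ is normal. As in \cite{PS}, Remark 3.5, the divisor $D$ is relatively semiample, and its relative ample model $X^c\to Y$ has exceptional locus of dimension at most one. Hence $X^c=\Proj\bigoplus_t\O_Y(tf_*D)$. This is a small toric modification, because $f_*D$ is linearly equivalent to an invariant divisor. It is not an isomorphism, because the nonzero effective divisor $f_*D$ cannot be $\QQ$-Cartier. But each non-simplicial cone has only two proper subdivisions without new rays, and both have a two-dimensional exceptional fiber. This is a contradiction.
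\end{proof}

\section{Very free curves}\label{free}

From now on the ground field is $\CC$. A morphism $g$ from a smooth connected projective curve $C$ to a smooth variety, or to a smooth Deligne--Mumford stack, is called \emph{very free} if $H^1(C,g^*T(-\zeta))=0$ for every effective divisor $\zeta$ of degree two. Here $T$ is the tangent sheaf. This condition is open, deformations of $g$ are unobstructed, and the evaluation map of their universal family is smooth. So a general deformation avoids any given closed subset of codimension two. In a smooth quasiprojective threefold, a general deformation is moreover an embedding (\cite{Kol}, Theorem II.1.8).

We work in the following situation:

\begin{itemize}
\item[$(*)$] $V$ is a proper $\QQ$-factorial klt threefold, $X$ is smooth and projective, and $f:X\to V$ is birational. It is an isomorphism over an open set $U\subset V$ whose complement has dimension at most one, and $W=X\sm U$ is a simple normal crossing divisor.
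\end{itemize}

All components $W_i$ of $W$ are $f$-exceptional. Outside a finite set $S\subset V\sm U$, the variety $V$ has quotient singularities (\cite{GKKP}, Section 9). A numerical class of curves on $X$ is called \emph{movable} if it is nonnegative on effective divisors.

\begin{theorem}\label{very free}
Let $\alpha$ be a rational movable class on $X$ with $W_i\cdot\alpha=0$ for all $i$. Suppose that $c_1(\sQ)\cdot\alpha>0$ for every nonzero torsion free quotient $\sQ$ of $T_X$. Then $U$ contains an embedded very free curve.
\end{theorem}

\begin{proof}
There is a smooth separated Deligne--Mumford stack $\sV$ with coarse space $V\sm S$, isomorphic to it over $U$ (\cite{Vis}, Proposition 2.8). Let $\sX$ be the closure of $U$ in $X\times_V\sV$. It is proper and surjective over $X\sm f^{-1}(S)$. Since $V$ is $\QQ$-factorial, there is an effective divisor $E$ with support $W$ such that $-E$ is $f$-ample. For $N\gg0$, the bundle $\sT=T_X(-NE)$ is globally generated on the fibers of $f$, and the identity of $T_U$ extends to a homomorphism
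\begin{equation}\label{comparison}
\sT|\sX\lra T_\sV|\sX.
\end{equation}
Since $E\cdot\alpha=0$, the hypothesis on quotients holds for $\sT$ as well. Lemma \ref{restriction} below gives a smooth projective surface $\Sigma\to X$ and a smooth ample curve $C\subset\Sigma$ on which $\sT$ is ample.

The morphism $\Sigma\to V$ is generically finite onto its image. So the integral curves $\Gamma_j\subset\Sigma$ lying over $S$ have negative definite intersection matrix. There are thus $m\geq1$ and a combination $\Gamma$ of the $\Gamma_j$ with positive integer coefficients such that $P=mC+\Gamma$ is orthogonal to all $\Gamma_j$. The divisor $P$ is nef and big. On $\PP(\sT|\Sigma)$ consider $\sH=\O(a)\otimes\O_\Sigma(-\Gamma)$. For $a\gg0$ it is ample over $C$. It is also ample over each $\Gamma_j$, because $\sT|\Gamma_j$ is globally generated and $-\Gamma\cdot\Gamma_j>0$.

Spread out all these data, with the properties just listed, over a finitely generated subring $A\subset\CC$, and pass to a fiber over some $\bar{\mathbb F}_p$. On a projective surface over this field, nef and big invertible sheaves are semiample (\cite{Kee}, Corollary 0.3). Choose $b$ such that $|bP|$ is base point free. A general member avoids the preimage of $S$ and has no component mapping into $W$. The sheaf $\sH$ is ample over the member $b(mC+\Gamma)$, hence over a general member. The latter is disjoint from $\Gamma$, so $\sT$ is ample on it.

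After a finite cover, a component of this member lifts to a morphism $C'\to\sX$ from a smooth connected projective curve, whose generic point maps to $U$. Fix the integer $d=2g(C')+1$. The bundle $\sT|C'$ is ample. After composing with a high power of Frobenius, which does not change the genus, it is globally generated even when twisted by the dual of an invertible sheaf $\sL$ of degree $d$ (\cite{Ha1}, Proposition 7.3). By (\ref{comparison}), the pullback of $T_\sV$ then contains $\sL^{\oplus3}$ with finite cokernel. Thus $C'\to\sV$ is very free.

The curve $C'$ is a fiber of a smooth projective family over a smooth $A$-scheme. Morphisms from the fibers of this family to $\sV$ form an algebraic stack locally of finite presentation \cite{Ols}. Its very free locus is open, smooth over $A$, and nonempty, so it has a point over the inclusion $A\subset\CC$. We obtain a very free curve in the complex stack $\sV$. The complement of $U$ has codimension at least two, so a general deformation is an embedding into $U$.
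\end{proof}

It remains to supply the surface $\Sigma$. The idea of approximating a movable class by means of a divisor of maximal volume is taken from Lehmann and Xiao \cite{LX}.

\begin{lemma}\label{restriction}
Let $\sT$ be a vector bundle on $X$, and $\alpha$ a rational movable class with $c_1(\sQ)\cdot\alpha>0$ for all nonzero torsion free quotients $\sQ$ of $\sT$. Then there is a smooth projective surface $\Sigma$, mapping birationally onto a surface in $X$ not contained in $W$, and a smooth ample curve $C\subset\Sigma$ on which $\sT$ is ample.
\end{lemma}

\begin{proof}
Choose an ample divisor $H_0$ with $\sT(H_0)$ globally generated. As $\alpha$ is rational, the numbers $c_1(\sQ)\cdot\alpha$ are bounded away from zero, and the numbers $c_1(\sQ)\cdot H_0^2$ are bounded below. So for $\beta=\alpha+\epsilon H_0^2$ with $\epsilon>0$ small, there is $\delta>0$ with $c_1(\sQ)\cdot\beta\geq\delta\operatorname{rank}(\sQ)$ for all $\sQ$.

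The pseudoeffective classes of $\beta$-degree one form a compact set, on which the volume attains its maximum at a big class $L$. After rescaling $L$, $\beta$ and $\delta$, we have $\vol(L)=L\cdot\beta=1$ and
$$
\vol(L')\leq(L'\cdot\beta)^3\qquad\text{whenever }L'\cdot\beta\geq0.
$$
Fix $0<t<1/2$. By Fujita approximation (\cite{Laz}, Theorem 11.4.4), there is a smooth projective modification $X_1\to X$ and an ample $\QQ$-divisor $H$ on $X_1$ such that $L-H$ is pseudoeffective and $H^3\geq1-t^2$. We omit pullbacks from the notation.

Let $M$ be a nef class on a smooth projective modification of $X_1$, with pushforward $M_0$ to $X$. We claim that
\begin{equation}\label{estimates}
H^2\cdot M\geq(1-2t)\,M_0\cdot\beta\qquad\text{and}\qquad H^2\cdot H_0\leq(1+2t)\,H_0\cdot\beta.
\end{equation}
For the first inequality we may assume $M_0\cdot\beta=t$. Siu's inequality (\cite{Laz}, Theorem 2.2.15), and the fact that pushforward does not decrease volume, give
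$$
H^3-3H^2\cdot M\leq\vol(H-M)\leq\vol(L-M_0)\leq(1-t)^3.
$$
For the second, let $M'$ be the multiple of $H_0$ with $M'\cdot\beta=t$. Then
$$
H^3+3H^2\cdot M'\leq(H+M')^3\leq\vol(L+M')\leq(1+t)^3.
$$
Inserting $H^3\geq1-t^2$ yields (\ref{estimates}).

Let $\sQ_1$ be a torsion free quotient of $\sT|X_1$ of rank $q\geq1$. The linear system of $c_1(\sQ_1)+qH_0$ has no fixed divisor, so this class is the pushforward of a nef class $M$ on a modification. We have $M_0=c_1(\sQ)+qH_0$, where $\sQ$ is the torsion free quotient of $\sT$ with the same generic fiber. Therefore
$$
c_1(\sQ_1)\cdot H^2\geq q\bigl((1-2t)\delta-4t\,H_0\cdot\beta\bigr),
$$
which is positive if $t$ was chosen small. By Mehta--Ramanathan \cite{MR}, the Harder--Narasimhan filtration of $\sT|X_1$ restricts to that of $\sT|C$, where $C=\Sigma\cap\Sigma'$ is a general complete intersection of suitable high multiples of $H$. All quotient bundles of $\sT|C$ then have positive degree, so $\sT|C$ is ample \cite{Ha2}.
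\end{proof}

\section{Log terminal threefolds}\label{threefolds}

We need three facts on differential forms.

\begin{itemize}
\item[(D1)] A form on the smooth locus of a klt variety extends regularly to every resolution (\cite{GKKP}, Theorem 1.4).
\item[(D2)] The restriction of this extension to a prime divisor on the resolution is generically the pullback of a form on the image of the divisor. This is a case of the functoriality in \cite{Keb}.
\item[(D3)] For a projective log canonical pair $(G,W_G)$ with reduced boundary, a $\QQ$-Cartier reflexive subsheaf of rank one in $\Omega_G^{[j]}(\log W_G)$ has Iitaka dimension at most $j$ (\cite{GKKP}, Theorem 7.2).
\end{itemize}

The brackets denote reflexive hulls. Two auxiliary results, Lemmas \ref{surface} and \ref{forms}, are proved at the end of the section.

\begin{theorem}\label{dichotomy}
Let $V$ be a proper log terminal threefold, and $U\subset V$ an open subset whose complement has dimension at most one. Then the smooth locus of $U$ contains a positive flag or an embedded very free curve.
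\end{theorem}

\begin{proof}
\textbf{Step 1: Reduction to $(*)$.} We are free to remove closed subsets of dimension at most one from $U$. Locally, $V$ has a small projective $\QQ$-factorial modification (\cite{BCHM}, Corollary 1.4.3). Relatively numerically trivial divisors on it descend to $\QQ$-Cartier divisors, by the Base Point Free Theorem. So the group of Weil divisors on $V$ modulo Cartier divisors has finite rank.

For every Weil divisor $A$, the algebra $\bigoplus_m\O_V(mA)$ is finitely generated. Indeed, locally we may take $A$ effective, add a small multiple of it to the boundary, and apply \cite{BCHM}, Theorem 1.2 on the local modification. The relative $\Proj$ of this algebra is a small log terminal modification on which $A$ is $\QQ$-Cartier (\cite{KM}, Lemma 6.2). After finitely many such steps, $V$ is $\QQ$-factorial. Chow's Lemma and resolution of singularities now put us in the situation $(*)$.

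\medskip
\textbf{Step 2: The minimal model program.} Run the program for the pair $(X,W)$, which terminates in dimension three \cite{Sho}. We get a projective $\QQ$-factorial dlt pair $(X',W')$. There is an open subset $X'_0\subset X'$, with complement of dimension at most one, that is also open in $X$. Note that $X'_0\sm W'\subset U$. If $W'=0$, two general hyperplane sections of $X'$ give a positive flag in $U$. Assume $W'\neq0$.

Then $K_{X'}+W'$ is not nef. To see this, write $K_X+W=f^*K_V+F$, where $F$ is effective with support $W$. On a common resolution of $X$ and $X'$ we have $K_X+W=K_{X'}+W'+F'$, with $F'$ effective and exceptional over $X'$. If $K_{X'}+W'$ were nef, $F-F'$ would be nef over $V$. The Negativity Lemma (\cite{KM}, Lemma 3.39) would give $F\leq F'$, hence $W'=0$.

So we have a Mori fiber space $\pi:X'\to T$. Its relative Picard number is one, and $-(K_{X'}+W')$ is $\pi$-ample. Let $G$ be a general fiber. The complement of $G_0=G\cap X'_0$ has codimension at least two in $G$.

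\medskip
\textbf{Step 3: The case that $W'$ does not dominate $T$.} If $\dim(T)=1$, the surface $G_0$ and a general hyperplane section of $G$ form a positive flag in $U$. Suppose $\dim(T)=2$, so that $G\simeq\PP^1$ lies in $U$. By flattening \cite{RG} and resolution, we find a morphism $\tilde\pi:\tilde X\to\tilde T$ of smooth projective varieties, birational to $\pi$, where $\tilde X$ is a modification of $X$. After shrinking $U$ to the locus over which $\tilde X\to V$ is an isomorphism, $\tilde\pi|U$ is flat and $U$ still contains the general fiber. Let $\Theta$ be the one-dimensional part of the complement of the open set $T^\circ=\tilde\pi(U)$.

For every invertible sheaf $\sL$ on $\tilde T$, the space $H^0(T^\circ,\sL)\subset H^0(U,\tilde\pi^*\sL)$ is finite-dimensional, because the latter consists of the sections of a reflexive sheaf on $V$. This forces $\Theta$ to be negative definite. Otherwise it supports an effective divisor $P\neq0$ with $P^2\geq0$, and Riemann--Roch shows that $h^0(K_{\tilde T}+H+mP)$ is unbounded in $m$, for $H$ sufficiently ample.

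Next, a regular $2$-form on $T^\circ$ pulls back to a regular form on $\tilde X$, by (D1). It is then regular on $\tilde T$, since a pole would persist on any smooth surface in $\tilde X$ dominating $\tilde T$. Lemma \ref{surface} provides a base point free linear system on $\tilde T$ whose general member $\Gamma$ is a smooth connected curve in $T^\circ$.

The surface $\Sigma=\tilde\pi^{-1}(\Gamma)$ is smooth and ruled over $\Gamma$. Its open subset $D=\Sigma\cap U$ contains the general fiber and meets every fiber. So the curves in $\Sigma\sm D$ have negative definite intersection matrix, and there is no nonzero $2$-form on $D$. A second application of Lemma \ref{surface} gives a complete integral curve $Z\subset D$ with $Z^2>0$. This is a positive flag.

\medskip
\textbf{Step 4: The case that $W'$ dominates $T$.} Let $R\subset G$ be a general curve cut out by hyperplane sections of $X'$, with $R=G$ if $\dim(G)=1$. Then $R\subset G_0\subset X$. Define a rational class $\alpha$ on $X$ by
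$$
A\cdot\alpha=(f^*f_*A)\cdot R.
$$
This respects numerical equivalence, by the Negativity Lemma. The class is movable and orthogonal to all $W_i$. In view of Theorem \ref{very free}, we may assume that $T_X$ has a torsion free quotient $\sQ$ of rank $q\geq1$ with $c_1(\sQ)\cdot\alpha\leq0$. Let $\O_X(A)$ be the saturation of $\det(\sQ)^\vee$ in $\Omega^q_X(\log W)$, so that $A\cdot\alpha\geq0$. The class $\alpha$ does not depend on the general choice of $G$ and $R$, so we may take these general with respect to $A$. By Lemma \ref{forms},
\begin{equation}\label{degree}
A\cdot R=A\cdot\alpha+\sum a_i\,W_i\cdot R,\qquad a_i\geq0.
\end{equation}

The relative Picard number is one, so $A|G_0$ extends to a $\QQ$-Cartier divisor $A_G$ on $G$ that is ample if $A\cdot R>0$, and numerically trivial if $A\cdot R=0$. Put $W_G=W'|G$. The conormal sheaf of $G_0$ is trivial, so the conormal filtration gives a nonzero map $\O_G(A_G)\to\Omega_G^{[j]}(\log W_G)$ for some $j\geq 0$. If $A_G$ were ample, (D3) would force $j=\dim(G)$, which is impossible since $-(K_G+W_G)$ is ample. Hence all terms in (\ref{degree}) vanish. Thus $a_i=0$ for each $W_i$ that meets $R$, and there is at least one such component. Lemma \ref{forms} shows that $q=1$, and that $\O_X(A)\subset\Omega^1_X$ along these components.

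The resulting map $\O_G(A_G)\to\Omega_G^{[1]}$ is zero. Indeed, $G$ is klt and $-K_G$ is ample, so the numerically trivial divisor $A_G$ is torsion. The associated cyclic cover, which is \'etale in codimension one, is again a klt Fano variety. Its resolutions have $H^1(\O)=0$, so it carries no nonzero reflexive $1$-form, by (D1).

Therefore $\O_X(A)|G_0$ lies in the trivial conormal sheaf, and $\dim(T)\geq1$. If $\dim(T)=2$, this inclusion is constant along $G=R$, because $A\cdot R=0$. In both cases $\O_X(A)$ is generically spanned by $\pi^*\theta$, for a rational $1$-form $\theta$ on $T$.

\medskip
\textbf{Step 5: A positive flag in the remaining case.} We claim that there is a nonconstant rational function $\psi$ on $T$ with $d\psi\wedge\theta=0$. This is clear if $\dim(T)=1$. If $\dim(T)=2$, then $(K_X+W)\cdot R<0$ gives $W\cdot R=1$. So a single component $W_1$ meets $R$, and it maps birationally to $T$. By Lemma \ref{forms}(b), the pullback of any nonconstant function on the curve $f(W_1)$ will do.

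View $\psi$ as a rational map from $V$ to $\PP^1$, with domain $V^\circ$. The curve $R$ meets $W$ only in general points of components with $a_i=0$. By Lemma \ref{forms}(c), the curve $f(R)$ lies in $V^\circ$, and hence in a connected component $D$ of a general fiber of $\psi$. By Bertini, $D$ is a klt surface, so it is $\QQ$-factorial. The set $D\sm U$ is finite.

On $D$, the complete curve $f(R)$ moves in a connected family whose other members meet it. If $\dim(T)=1$, take the hyperplane sections of $G$. If $\dim(T)=2$, take the fibers of $\pi$ passing through the fiber of $W_1\to f(W_1)$ that meets $R$. It follows that $f(R)^2>0$. On a normal compactification $\bar D$, a Cartier multiple of $f(R)$ is thus big, and ample on its base locus. It is semiample by the Zariski--Fujita Theorem \cite{Fuj}. A general member $Z$ of a suitable multiple is integral with $Z^2>0$, and avoids both $\bar D\sm D$ and $D\sm U$. Then $Z\subset D\cap U$ is a positive flag.
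\end{proof}

\begin{proof}[Proof of Theorem B]
Enlarging $B$, we may assume that $U=V\sm B$ is smooth and open in a projective variety $X$. If $U$ contains a positive flag, Theorem A applies. Otherwise it contains a very free curve, by Theorem \ref{dichotomy}, and hence infinitely many pairwise disjoint ones $C_1,C_2,\ldots$ We regard them as subschemes of $Y$, and use the notation $\sI_i,\sN_i,\sD_i,\tau_i$ of Section \ref{codim two}.

Each $\sN_i$ is globally generated, of positive degree, and has $H^1(\sN_i)=0$. A globally generated bundle of rank two on a curve has a section without zeros. So $\sD_i$ is a quotient of $\sN_i$. It is ample, is generated by two sections $u_i,u_i'$, and has $H^1(\sD_i)=0$. Likewise, a section of $\sN_i\otimes\sD_i$ without zeros is a surjection $\lambda_i:\sI_i\to\sD_i$. By (\ref{duality}) we have $\Ext^3(\O_{C_i},\O_Y)=0$, so $\tau_i\circ\lambda_i$ is the restriction to $\sI_i$ of a class $o_i\in H^2(Y,\O_Y)$.

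The vectors
$$
(\tau_i\circ u_i,\ \tau_i\circ u_i',\ o_i)\in H^2(Y,\O_Y)^{\oplus3}
$$
lie in a finite-dimensional space. Taking unions of disjoint minimal dependent subfamilies, we find arbitrarily large finite sets $J$ of indices that carry a linear relation with all coefficients $c_i\neq0$. Let $Z=\bigcup_{i\in J}C_i$, with ideal $\sI$. The sections $(c_iu_i)$ and $(c_iu_i')$ of $\sD$ are symbols, and they generate $\sD$. Proposition \ref{rank n} gives a bundle of rank three with trivial determinant and $c_3=\sum_{i\in J}\deg(\sD_i)\geq|J|$.

The surjection $(c_i\lambda_i):\sI\to\sD$ is skew, with $l=0$. Proposition \ref{even rank} gives a bundle $\sE$ of rank two with trivial determinant and a section whose zero set is $Z$. Let $H$ be ample on $X$. On the closure of $U$ in $X\times Y$ we have $c_2(\sE)\cdot H\geq Z\cdot H\geq|J|$. So infinitely many isomorphism classes occur.
\end{proof}

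We finish with the two auxiliary results. The first is a variant of the projectivity criteria of Artin \cite{Art} and Brenton \cite{Bre}.

\begin{lemma}\label{surface}
Let $\Sigma$ be a smooth connected projective surface, and $\Sigma^\circ$ a dense open subset. Suppose that the one-dimensional part $\Theta$ of the complement is negative definite, and that every regular $2$-form on $\Sigma^\circ$ extends to $\Sigma$. Then there is a base point free linear system whose general member is a smooth connected curve in $\Sigma^\circ$ with positive self-intersection.
\end{lemma}

\begin{proof}
Choose an ample sheaf $\sH$ all of whose twists by $\Pic^0(\Sigma)$ are very ample with vanishing $H^1$. Taking $\sH$ sufficiently divisible, we find an effective divisor $E$ with support $\Theta$ such that $\sH(E)$ has degree zero on each component of $\Theta$.

By assumption $H^0(K_\Sigma)=H^0(K_\Sigma+E)$. Dually, $H^2(\O_\Sigma(-E))\to H^2(\O_\Sigma)$ is injective, so $H^1(\O_\Sigma)\to H^1(\O_E)$ is surjective. By the exponential sequence, $\Pic^0(\Sigma)\to\Pic^0(E)$ is surjective. After twisting $\sH$, we may thus assume that $\sH(E)|E$ is trivial. A trivializing section lifts to $\Sigma$, since $H^1(\sH)=0$. Hence $\sH(E)$ is globally generated and big, and Bertini's Theorem finishes the proof.
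\end{proof}

\begin{lemma}\label{forms}
In the situation $(*)$, let $\O_X(A)\subset\Omega_X^q(\log W)$ be a saturated invertible subsheaf, with $q\geq1$. Write $A=f^*f_*A+\sum a_iW_i$. Then $a_i\geq0$. If $a_i=0$, and $\eta$ generates $\O_X(A)$ at the generic point of $W_i$, then:
\begin{enumerate}
\item[(a)] We have $q=1$, and $f(W_i)$ is a curve.
\item[(b)] The form $\eta$ has no pole along $W_i$. Its restriction to $W_i$ is nonzero and vanishes on the general fiber of $W_i\to f(W_i)$.
\item[(c)] Every nonconstant rational function $\psi$ with $d\psi\wedge\eta=0$ defines a morphism to $\PP^1$ near a general point of $f(W_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite cover $V'$ of an \'etale neighborhood of a general point of $f(W_i)$ that is \'etale in codimension one and on which $f_*A$ becomes principal. If $f(W_i)$ is a point, take a cyclic cover. If it is a curve, take a smooth chart of the quotient singularity. In both cases $V'$ is klt, and a generator for the sheaf of the pulled back divisor is a reflexive $q$-form $\omega$ on $V'$.

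Take a resolution $X''\to V'$ that maps to $X$, and a prime divisor $W''\subset X''$ dominating $W_i$, with ramification index $e$. At the generic point of $W''$, the sheaf of logarithmic forms is the pullback of $\Omega_X^q(\log W)$, so $\eta$ remains part of a basis. There we have $\omega=h\eta$ with $h$ of order $ea_i$. By (D1), the form $\omega$ is regular on $X''$, whence $a_i\geq0$.

Suppose $a_i=0$. Then $\eta$ has zero residue, so it has no pole. The regular form $\omega$ is nonzero along $W''$ as a logarithmic form, which means that its restriction to $W''$ is a nonzero $q$-form. By (D2), this restriction comes from the image of $W''$ in $V'$, which has the same dimension as $f(W_i)$. This proves (a) and (b).

In particular, $V'$ is smooth and $\omega$ is nonzero at a general point of the image of $W''$. A function $\psi$ as in (c) shows that $\omega$ is integrable. So $\omega$ is a unit times $dz_1$ in suitable analytic coordinates at this point, and $\psi$ is a meromorphic function of $z_1$ alone. Hence $\psi$ or $1/\psi$ is regular there. The chart $V'\to V$ is open and $V$ is normal, so the same holds at the image point in $V$.
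\end{proof}

\end{document}
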